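# Minimax classification of discretely observed functional data, with and without Gaussian assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A functional data classifier is trained on $n$ curves from each of two populations. Every curve, including the one to be classified, is seen only through $m$ noisy measurements at random points. We determine how closely any classifier can approach the Bayes rule for such data when the curves have $s$ derivatives. For Gaussian populations with unknown means and unknown, unrelated covariances, the minimax excess error rate is of exact order $\min\{1,(m^{1/(2s)+1/(2s+1)}/n)^{s/(2s+1)}\}$, for all $n$ and $m$. If nothing is assumed beyond a bound on the roughness of the curves, the same formula holds with the power of $m$ replaced by $\exp\{\Theta(m^{1/(2s+1)})\}$. Thus sparse functional data suffer no curse of dimensionality: for fixed $m$ the distribution-free rate is exactly the univariate rate $n^{-s/(2s+1)}$. As $m$ grows, the distribution-free problem has a sharp threshold at $\log n=\gamma m^{1/(2s+1)}$, where the explicit constant $\gamma$ is a Shannon capacity. Above the threshold the excess error is polynomially small in $n$. Below it, every classifier can be reduced to guessing while the Bayes rule is almost perfect.

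## 1. Introduction

What a functional data classifier receives is a list of noisy measurements, and the usual first step is to smooth that list into a curve. Carroll, Delaigle and Hall (2013) showed how delicate this step is. For the centroid classifier, its scaled version and the quadratic discriminant, they found that the best bandwidths can be far from those used for curve estimation, and can change by orders of magnitude between similar problems. Their analysis concerns three given classifiers and Gaussian populations. Behind it lies a more basic question: how well can such data be classified by any method, and how does the answer depend on the number of curves, the number of points per curve and the Gaussian assumption?

Minimax theory covering both sparse and dense sampling exists for mean estimation, linear regression and principal components; see Cai and Yuan (2011) and Yan and Yao (2026a, 2026b). For classification there are methods for irregularly sampled curves, such as that of James and Hastie (2001). The Bayes rule for complete curves is also well understood; see Delaigle and Hall (2012), Dai, Müller and Yao (2017) and Berrendero, Cuevas and Torrecilla (2018).

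Minimax results for classification are more restricted. Gadat, Gerchinovitz and Marteau (2020) treat a complete path with unknown drift and known Brownian covariance. Wang et al. (2021) treat Gaussian populations that share their eigenfunctions, which in their discrete setting are the Fourier basis, the curves being recorded without noise on a grid. Outside the Gaussian case, Meister (2016) showed that optimal rates for complete curves are logarithmic when the posterior class probability is Hölder continuous. Wang, Tian and Cao (2026) obtain polynomial rates, up to logarithmic factors, for noiseless grid data. They assume that this probability is increasingly smooth in successive basis coefficients.

In this paper we work with noisy measurements at random points, and compare a classifier with the Bayes rule that sees the same measurements. We impose no conditions on eigenfunctions, eigenvalue spacings, class probabilities or decision boundaries. There are three findings.

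First, we obtain the exact order of the minimax excess error for Gaussian populations, jointly in $n$ and $m$ and without logarithmic gaps. The number of training curves required is polynomial in $m$.

Second, for sparse data the Gaussian assumption does not improve the rate. For each fixed $m$, arbitrary distributions of smooth curves can be classified at the rate $n^{-s/(2s+1)}$, although each observation has $2m$ coordinates. The exponent persists as long as $m=o\{(\log n)^{2s+1}\}$.

Third, this behaviour ends abruptly. Uniformly consistent distribution-free classification is possible when $m$ is below $(\gamma^{-1}\log n)^{2s+1}$, to first order, and fails completely above that value. We evaluate $\gamma$.

The main tool is an entropy bound for Gaussian mixtures whose mixing distribution lives on a function space. Finite-dimensional mixing distributions are treated by Ghosal and van der Vaart (2001) and Jiang and Guntuboyina (2021), among others. For the threshold we borrow water-filling and random coding from Shannon (1949, 1957), and soft covering from Wyner (1975) and Han and Verdú (1993). Romanov, Bendory and Ordentlich (2022) found a transition at channel capacity in a different problem, that of estimating the centres of a finite Gaussian mixture.

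Our aim is to describe what is statistically possible. The classifiers that attain our bounds search large finite lists and are not proposed as algorithms.

## 2. Model and methodology

### 2.1. Model

A record $\mathcal D=\{(X_i,Y_i),1\le i\le m\}$ from population $k\in\{0,1\}$ is generated by
$$Y_i=g(X_i)+\varepsilon_i .\tag{2.1}$$
The random function $g$ has law $\Pi_k$, the $X_i$ have density $f$ on $[0,1]$, and the $\varepsilon_i$ have a common law that may depend on $k$. All these quantities are independent. We observe $n$ independent records from each population and must classify a further record.

Smoothness is measured in the periodic Sobolev space $H^s$, with norm
$$\|g\|_s^2=\sum_{l\in\mathbb Z}(1+|2\pi l|^{2s})\Big|\int_0^1g(x)e^{-2\pi ilx}dx\Big|^2 .$$
For integer $s$ this equals $\int g^2+\int(g^{(s)})^2$. We write $\|g\|_f^2=\int g^2f$, and $\|P-Q\|_{\rm tv}$ for the $L^1$ distance between the densities of two measures. An unsubscripted $\|\cdot\|$ is the Lebesgue $L^2$, Euclidean or Hilbert–Schmidt norm.

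### 2.2. Populations and error rates

We consider three classes of laws on $H^s$:
$$\begin{aligned}
\mathcal G&=\{\text{Gaussian laws with }E\|g\|_s^2\le R^2\},\\
\mathcal B&=\{\text{all laws with }\|g\|_s\le R\text{ almost surely}\},\\
\mathcal T_a&=\{\text{all laws with }E\exp\{(\|g\|_s/R)^a\}\le3\}.
\end{aligned}$$
Gaussian laws may be degenerate. The class $\mathcal T_a$ contains $\mathcal B$, and any given Gaussian law on $H^s$ belongs to $\mathcal T_2$ when $R$ is large enough.

Let $P_k$ be the law of a record from population $k$, and give the populations equal prior probabilities. The error rate of a rule $\mathcal C$, and the Bayes error rate, are
$${\rm err}(\mathcal C)=\tfrac12P_0(\mathcal C=1)+\tfrac12P_1(\mathcal C=0),\qquad {\rm err}^*_m=\tfrac12-\tfrac14\|P_0-P_1\|_{\rm tv}.$$
For a class $\mathcal P$, the minimax excess error is
$$\mathcal R_{n,m}(\mathcal P)=\inf_{\widehat{\mathcal C}}\ \sup\,\{E\,{\rm err}(\widehat{\mathcal C})-{\rm err}_m^*\}.\tag{2.2}$$
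The infimum is over all classifiers built from the training records. The supremum is over $\Pi_0,\Pi_1\in\mathcal P$ and over pairs of error laws in a family $\mathcal N$, described at (3.2). The gap between ${\rm err}^*_m$ and the Bayes error for complete curves does not depend on the classifier, so (2.2) measures the part of the error that methodology can affect.

### 2.3. Constructing classifiers

A candidate population consists of a law $\Pi$ and an error density $p_\varepsilon$. It determines the conditional density
$$q(y\mid x)=\int\prod_{i=1}^mp_\varepsilon\{y_i-g(x_i)\}\,d\Pi(g).\tag{2.3}$$
Given a finite list of candidates, each ordered pair $(q_0,q_1)$ defines the rule that assigns a record to population 1 when $q_1>q_0$. We choose the rule that makes the fewest errors on the training records. Selection of this kind is classical; see Devroye, Györfi and Lugosi (1996). The work lies in showing that short lists suffice, and they are constructed in the Appendix. No individual curve is smoothed.

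## 3. Theoretical properties

We make the following assumptions throughout.

> **(3.1)** (a) $s>1/2$ and $R>0$; (b) for a constant $F$, the design density satisfies $F^{-1}\le f\le F$.

> **(3.2)** (a) For some $\sigma>0$, the family $\mathcal N$ contains ${\rm N}(0,\sigma^2)$, and each of its members is the convolution of ${\rm N}(0,\sigma^2)$ with some distribution; (b) for a constant $C$ and all $0<t\le1$, $\mathcal N$ can be covered by $\exp(Ct^{-1/(2s)})$ sets of $\|\cdot\|_{\rm tv}$-diameter at most $t$.

Condition (3.2) allows normal errors with unknown, unequal variances in an interval $[\sigma^2,\bar\sigma^2]$. It also allows a normal error plus an independent error with an arbitrary unknown law on a given compact interval, since that family has entropy $O\{\log^2(1/t)\}$ (Ghosal and van der Vaart, 2001).

Positive constants $c$ and $C$ may depend on the quantities in (3.1) and (3.2), but not on $n$ or $m$. Put
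$$d=m^{1/(2s+1)}.$$
This is the order of the number of coefficients retained when a single curve is smoothed in the conventional way.

### 3.1. Gaussian populations

We begin with the setting of quadratic discrimination. All proofs are in the Appendix.

**Theorem 1.** *Assume (3.1) and (3.2), and put*
$$r_{n,m}=\min\Big\{1,\Big(\frac{m^{1/(2s)+1/(2s+1)}}{n}\Big)^{s/(2s+1)}\Big\}.$$
*Then $c\,r_{n,m}\le\mathcal R_{n,m}(\mathcal G)\le C\,r_{n,m}$ for all $n,m\ge1$.*

In particular, the Bayes rule can be matched uniformly if and only if $n/m^{1/(2s)+1/(2s+1)}\to\infty$.

The two powers of $m$ have different origins. To attain excess error $\delta$, the mean must be known to accuracy $\delta/\sqrt m$, which involves $K\asymp(m/\delta^2)^{1/(2s)}$ coefficients. The covariance can have of order $d$ principal components that stand out from the noise in one record, and each of them also involves $K$ coefficients. The rate solves $n\delta^2\asymp dK$.

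**Remark 1 (Undersmoothing).** In the pairs used for the lower bound, the first $K$ coefficients of the curves, in the basis $e_j$ of Section 3.3, have the same joint law in both populations. All the discriminating information therefore lies at scale $1/K\asymp(\delta^2/m)^{1/(2s)}$. Even for fixed $\delta$ this is of smaller order than the conventional bandwidth $1/d$. This is a minimax counterpart of the advice of Carroll, Delaigle and Hall (2013) that undersmoothing is often desirable.

### 3.2. Arbitrary populations

Next we remove the Gaussian assumption.

**Theorem 2.** *Assume (3.1) and (3.2).*

(a) *For all $n,m\ge1$,*
$$c\min\Big\{1,\Big(\frac{e^{cd}}n\Big)^{s/(2s+1)}\Big\}\le\mathcal R_{n,m}(\mathcal B)\le\Big(\frac{e^{Cd}}n\Big)^{s/(2s+1)}.\tag{3.3}$$

(b) *If $m$ and $a>1/s$ are fixed, then $\mathcal R_{n,m}(\mathcal T_a)\asymp n^{-s/(2s+1)}$.*

Up to constant factors, a small excess error $\delta$ thus requires $\delta^{-2-1/s}\exp\{\Theta(m^{1/(2s+1)})\}$ curves. For Gaussian populations it requires $\delta^{-2-1/s}m^{1/(2s)+1/(2s+1)}$ curves. The Gaussian assumption has no effect on the dependence on $\delta$, and a very large effect on the dependence on $m$.

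#### 3.2.1. Absence of a curse of dimensionality

The Bayes rule depends on all $m$ design points, so one might expect a rate such as $n^{-s/(2s+m)}$. However, (2.3) is an average of products, and so has $s$ derivatives in each design point simultaneously. Cai and Yuan (2010) exploited the two-variable form of this property in covariance estimation.

Bounds based only on this mixed smoothness contain a power of $\log n$ that grows with $m$. Lemma 3 removes it by using the fact that (2.3) is a convex combination of products in which the same curve appears in every factor. The same fact gives the correct dependence on $m$.

### 3.3. A sharp threshold

Theorem 2 places the boundary of consistency at $\log n\asymp d$. We now locate it exactly.

Since $H^s$ is compactly embedded in $L^2(f)$, there is an orthonormal basis $e_1,e_2,\ldots$ of $L^2(f)$ that is also an orthogonal basis of $H^s$. Write $\|e_j\|_s^2=1/\lambda_j$, with $\lambda_1\ge\lambda_2\ge\cdots$. By (3.1) and the min–max principle, $\lambda_j\asymp j^{-2s}$. For the next theorem we assume that
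$$j^{2s}\lambda_j\to\kappa^{2s}\quad\text{for some }\kappa>0.\tag{3.4}$$
For the uniform design the $e_j$ are trigonometric and $\kappa=1/\pi$. For smooth periodic $f$, Weyl's law gives $\kappa=\pi^{-1}\int f^{1/(2s)}$; the proofs do not use this evaluation. Define
$$\gamma=\gamma(R,\kappa)=s\Big(\frac{2s+1}{2s}\,\frac{\kappa^{2s}R^2}{\sigma^2}\Big)^{1/(2s+1)}.\tag{3.5}$$

**Theorem 3.** *Assume (3.1), (3.2) and (3.4).*

(a) *For each $\gamma'>\gamma$ there are $c,C>0$, depending also on $\gamma'$, such that $\mathcal R_{n,m}(\mathcal B)\le Cn^{-c}$ whenever $\log n\ge\gamma' m^{1/(2s+1)}$.*

(b) *If $m\to\infty$ and $\log n\le\gamma'm^{1/(2s+1)}$ for a fixed $\gamma'<\gamma$, then $\mathcal R_{n,m}(\mathcal B)\to1/2$. This remains true if the classifier is given all $2n+1$ curves exactly, while the benchmark is still ${\rm err}^*_m$.*

The quantity $\gamma d$ is, to first order, the logarithm of the number of curves in the Sobolev ball that can be reliably told apart from a single record.

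#### 3.3.1. What a training sample is worth

Theorem 3 also applies to dense designs, because measurements can be discarded. Put $m^*=(\gamma^{-1}\log n)^{2s+1}$, fix $\eta\in(0,1)$ and let $n\to\infty$. Part (a) gives a classifier with expected error at most ${\rm err}^*_{m'}+Cn^{-c}$, for any chosen $m'\le\min\{m,(1-\eta)m^*\}$. Part (b) shows that no classifier can uniformly match the Bayes rule based on $(1+\eta)m^*$ points, even with complete, noiseless curves. In this sense $n$ training curves allow one to exploit $m^*$ measurements of a new curve, and no more.

#### 3.3.2. Other remarks

**Remark 2 (What needs to be known).** The lower bounds hold when $f$ is known and the errors are known to be ${\rm N}(0,\sigma^2)$. The classifiers in Theorems 1 and 2 use only the upper bound $F$ on $f$. Those upper bounds therefore allow $f$ to vanish on part of the interval, and so cover nonperiodic curves on a subinterval by extension.

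**Remark 3 (Estimating the law of a record).** Suppose $f$ is known. Applied to our lists, the minimum distance estimator of Yatracos (1985) estimates $P_k$ in total variation at the upper rates in Theorems 1–3. The lower bounds transfer too, up to constant factors, because the excess error of a plug-in rule is at most the sum of its two total variation errors.

**Remark 4 (Questions left open).** When $\log n/d$ has a finite limit larger than $\gamma$, we show that the rate is polynomial but do not find its exponent. We have also not considered margin conditions or efficient computation.

## 4. Numerical illustrations

The table evaluates the formulae of Section 3 for the uniform design. No simulation is involved.

| $s$ | Rate for fixed $m$, all classes | Critical $n$ for $\mathcal G$ | Critical $\log n$ for $\mathcal B$ |
|---|---|---|---|
| 1 | $n^{-1/3}$ | $m^{5/6}$ | $0.534\,(mR^2/\sigma^2)^{1/3}$ |
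| 2 | $n^{-2/5}$ | $m^{9/20}$ | $0.837\,(mR^2/\sigma^2)^{1/5}$ |
| 3 | $n^{-3/7}$ | $m^{13/42}$ | $1.150\,(mR^2/\sigma^2)^{1/7}$ |

For $s=2$ and $R/\sigma=100$, the last column equals 11.5 when $m=50$ and 18.3 when $m=500$. These correspond to roughly $10^5$ and $10^8$ curves. They are only first-order approximations to $\log n$.

## Appendix: Proofs of Theorems 1–3

### A.1. Preliminary results

Dividing the responses by $\sigma$, we may take $\sigma=1$. Let $P_g$ be the law of a record with fixed curve $g$ and standard normal errors. Put $P_\Pi=\int P_g\,d\Pi(g)$ and
$$\rho(\Pi,\Pi')=\|P_\Pi-P_{\Pi'}\|_{\rm tv}.$$
For a pseudometric $\varrho$ on a set, let $H(\delta,\varrho)$ be the logarithm of the least number of subsets of diameter at most $\delta$ that cover the set. Define
$$[\varrho]=\sup_{\delta>0}\delta^{1/s}H(\delta,\varrho).$$
Note that $[t\varrho]=t^{1/s}[\varrho]$ for $t>0$. We use the following standard facts.

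**(F1)** For $K\ge1$, $\|g\|_\infty^2\le C(K\|g\|^2+K^{1-2s}\|g\|_s^2)$. To see this, split the Fourier series at frequency $K$ and apply the Cauchy–Schwarz inequality. Applied to the span of $e_1,\ldots,e_K$, it gives $\sum_{j\le K}e_j(x)^2\le CK$.

**(F2)** $\|uv\|_s\le C(\|u\|_\infty\|v\|_s+\|u\|_s\|v\|_\infty)$; see Kato and Ponce (1988). By induction, $\|u^q\|_s\le C^q\|u\|_\infty^{q-1}\|u\|_s$.

**(F3)** On the unit ball of $H^s$, the supremum metric satisfies $[\,\cdot\,]\le C$; see Birman and Solomyak (1967).

**(F4)** On the set of $k$-tuples with $\sum_i\|a_i\|_s^2\le1$, the metric $(\sum_i\|a_i-a_i'\|^2)^{1/2}$ satisfies $[\,\cdot\,]\le Ck$. Indeed, this set is an ellipsoid with semiaxes of order $j^{-s}$, each repeated $k$ times. Axes with $j>K=(C/\delta)^{1/s}$ can be dropped, and comparison of volumes then bounds the entropy by $k\sum_{j\le K}\log\{C(K/j)^s\}\le CkK$.

**(F5)** For covariance matrices $A,A'\succeq I$, Pinsker's inequality gives
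$$\|{\rm N}(\mu,A)-{\rm N}(\mu',A)\|_{\rm tv}\le\|\mu-\mu'\|,\qquad\|{\rm N}(\mu,A)-{\rm N}(\mu,A')\|_{\rm tv}\le\|A-A'\|.$$
In the second case the symmetrised Kullback–Leibler divergence is $\frac12{\rm tr}\{(A-A')A'^{-1}(A-A')A^{-1}\}\le\frac12\|A-A'\|^2$.

**Lemma 1.** *With entropy computed on $\mathcal P$, for $0<\delta\le1$,*
$$\mathcal R_{n,m}(\mathcal P)\le C\delta+C\Big\{\frac{H(\delta,\rho)+m^{1/(2s)}\delta^{-1/s}}n\Big\}^{1/2}.$$
*In particular, if $[\rho]\le A$ and $A\ge m^{1/(2s)}$, then $\mathcal R_{n,m}(\mathcal P)\le C(A/n)^{s/(2s+1)}$.*

*Proof.* Choose representatives from a cover of $\mathcal P$ of diameter $\delta$, and from a cover of $\mathcal N$ of diameter $\delta/m$. Adding independent noise to the responses cannot increase total variation. Hence, by (3.2), every possible law of a record is within $2\delta$ of one of $N$ candidates, where $\log N\le H(\delta,\rho)+C(m/\delta)^{1/(2s)}$.

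Replacing $P_0$ and $P_1$ by their candidates changes the error rate of each rule by at most $\delta$. So one of the $N^2$ rules of Section 2.3 has excess error at most $2\delta$. By Hoeffding's inequality, choosing the rule with least training error adds at most $C\{\log(2N)/n\}^{1/2}$ in expectation. For the last statement take $\delta=(A/n)^{s/(2s+1)}$; if this exceeds 1 there is nothing to prove. ∎

**Lemma 2.** *Suppose $\varrho\le\sum_i\varrho_i$, a countable sum of pseudometrics. Then $H(\sum_i\delta_i,\varrho)\le\sum_iH(\delta_i,\varrho_i)$, and*
$$[\varrho]^{s/(s+1)}\le\sum_i[\varrho_i]^{s/(s+1)}.$$

*Proof.* Intersect the covers. If the sum of entropies is finite, only finitely many covers have more than one member. For the second claim, take $\delta_i$ proportional to $[\varrho_i]^{s/(s+1)}$, omitting any $\varrho_i$ that vanish. ∎

### A.2. Entropy of Gaussian populations

**Proposition 1.** *On $\mathcal G$, $[\rho]\le Cd\,m^{1/(2s)}$.*

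*Proof.* For each $\Pi$ fix a Karhunen–Loève expansion $g=a_0+\sum_{i\ge1}\xi_ia_i$. The $\xi_i$ are independent ${\rm N}(0,1)$, and $a_1,a_2,\ldots$ are orthogonal in Lebesgue $L^2$ with nonincreasing norms. We have $\sum_{i\ge0}\|a_i\|_s^2\le R^2$.

Principal components approximate $g-a_0$ at least as well as trigonometric functions do. Therefore $\sum_{i>k}\|a_i\|^2\le Ck^{-2s}$, and by monotonicity
$$\|a_i\|^2\le Ci^{-2s-1}.\tag{A.1}$$

Put $d_0=\lceil d\rceil$, $T(x,y)=\sum_{i>d_0}a_i(x)a_i(y)$ and $V(x)=T(x,x)$. With primes referring to $\Pi'$, we claim that
$$\rho(\Pi,\Pi')\le C\Big\{\sqrt m\Big(\sum_{i=0}^{d_0}\|a_i-a_i'\|^2\Big)^{1/2}+\sqrt m\,\|V-V'\|+m\|T-T'\|\Big\}.\tag{A.2}$$
First change $a_0,\ldots,a_{d_0}$, conditioning on the design and on all the $\xi_i$. The first part of (F5) gives the first term. Then change the remaining part of the process, conditioning on the design and on $\xi_1,\ldots,\xi_{d_0}$. The second part of (F5) gives the other two terms, since
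$$E\sum_{i,l\le m}(T-T')^2(X_i,X_l)\le Fm\|V-V'\|^2+F^2m^2\|T-T'\|^2.$$

By (F4), the first pseudometric in (A.2) has $[\,\cdot\,]\le Cd\,m^{1/(2s)}$. By (F1) and (F2), $\|V\|_s\le C\sum_i\|a_i\|_s^2\le C$, so the second has $[\,\cdot\,]\le Cm^{1/(2s)}$.

For the third, let $A_b$, for $b\ge1$, be the operator whose columns are the $a_i$ with $2^{b-1}d_0<i\le2^bd_0$. Then $T=\sum_bA_bA_b^*$. By orthogonality and (A.1), $\|A_b\|_{\rm op}^2\le C2^{-b(2s+1)}/m$. Hence
$$m\|T-T'\|\le m\sum_b(\|A_b\|_{\rm op}+\|A_b'\|_{\rm op})\|A_b-A_b'\|\le C\sum_b\sqrt m\,2^{-b(s+1/2)}\|A_b-A_b'\|.$$
By (F4), the $b$th term has
$$[\,\cdot\,]\le C2^bd\,(\sqrt m\,2^{-b(s+1/2)})^{1/s}=Cd\,m^{1/(2s)}2^{-b/(2s)}.$$
Lemma 2 completes the proof. ∎

### A.3. Entropy of moment sequences

Let $\alpha$ range over finitely supported sequences of nonnegative integers. Write $w^\alpha=\prod_jw_j^{\alpha_j}$ and $\alpha!=\prod_j\alpha_j!$, so that
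$$\sum_\alpha w^\alpha w'^\alpha/\alpha!=\exp\langle w,w'\rangle.\tag{A.3}$$

**Lemma 3.** *Let $p\ge1$, $B>0$, $b_j=2+j/p$ and $\mathcal W=\{w\in\ell^2:\sum_{j\ge1}b_j^{2s}w_j^2\le Bp\}$. For measures $\nu,\nu'$ on $\mathcal W$ of mass at most 1, define*
$$\varrho(\nu,\nu')^2=\sum_\alpha\frac1{\alpha!}\Big\{\int w^\alpha\,d(\nu-\nu')\Big\}^2.$$
*Then $[\varrho]\le e^{Cp}$, where $C$ depends only on $s$ and $B$.*

*Proof.* Put $\theta=1/(6s)<1/3$. The term $\alpha=0$ is a difference of total masses and has $[\,\cdot\,]\le C$.

For $\alpha\ne0$, let $j$ be the largest index with $\alpha_j>0$, and obtain $\beta$ from $\alpha$ by subtracting 1 from $\alpha_j$. Place $\alpha$ in the block $\mathcal A_{\ell t}$, where the integers $\ell\ge1$ and $t\ge0$ are defined by
$$2^\ell\le b_j<2^{\ell+1},\qquad2^t\le b^\beta<2^{t+1}.$$
Define $\varrho_{\ell t}$ by restricting the sum to this block. We bound its entropy in two ways, interpolate, and then sum over the blocks.

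*Step 1: dimension of a block.* Since $b_j\ge2$,
$$\sum_\beta(b^\beta)^{-1-\theta}=\prod_j(1-b_j^{-1-\theta})^{-1}\le\exp\Big(2\sum_jb_j^{-1-\theta}\Big)\le e^{Cp}.$$
So at most $e^{Cp}2^{(t+1)(1+\theta)}$ sequences $\beta$ have $b^\beta<2^{t+1}$. (This counting device is Rankin's.) There are at most $2^{\ell+1}p$ choices of $j$. Hence
$$|\mathcal A_{\ell t}|\le e^{Cp}2^{\ell+(1+\theta)t}.\tag{A.4}$$

*Step 2: Gaussian width of a block.* Put $v_j=b_j^sw_j$, so that $\|v\|^2\le Bp$. By (A.3), the map $v\mapsto(v^\alpha/\sqrt{\alpha!})_\alpha$ has squared norm $e^{\|v\|^2}$. Its derivative in direction $h$ has squared norm $(\|h\|^2+\langle v,h\rangle^2)e^{\|v\|^2}$. On the ball it is therefore bounded and Lipschitz, with constants at most $e^{Cp}$.

Now $w^\alpha=(b^\alpha)^{-s}v^\alpha$, and $b^\alpha\ge2^{\ell+t}$ on $\mathcal A_{\ell t}$. Thus
$$\Gamma(v)=(w^\alpha/\sqrt{\alpha!})_{\alpha\in\mathcal A_{\ell t}}$$
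is bounded and Lipschitz with constants at most $e^{Cp}2^{-s(\ell+t)}$. It depends on at most $2^{\ell+1}p$ coordinates of $v$.

Let $S$ be the closed convex hull of the range of $\Gamma$. Since $\Gamma(0)=0$, every $\int\Gamma\,d\nu$ lies in $S$. The Gaussian width of $S$ is $E\sup_{y\in S}\langle Z,y\rangle$, with $Z$ standard normal, and it equals the width of the range of $\Gamma$. By the Sudakov–Fernique inequality, a Lipschitz map increases width by at most its Lipschitz constant (Vershynin, 2018, Chapter 7). The width of $S$ is therefore at most $e^{Cp}2^{-s(\ell+t)}(Bp\cdot2^{\ell+1}p)^{1/2}$.

Consequently we can fix $C_1$ so that, with $L_{\ell t}=e^{C_1p}2^{-s(\ell+t)}$, the set $S$ has diameter at most $L_{\ell t}$ and width at most $2^{\ell/2}L_{\ell t}$.

*Step 3: interpolation.* Sudakov's inequality bounds the entropy at scale $\eta$ by $C({\rm width}/\eta)^2$ (same reference). This, and comparison of volumes using (A.4), give for $0<\tau<1$ the two bounds
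$$H(\tau L_{\ell t},\varrho_{\ell t})\le C2^\ell\tau^{-2},\qquad H(\tau L_{\ell t},\varrho_{\ell t})\le|\mathcal A_{\ell t}|\log(C/\tau)\le e^{Cp}2^{\ell+(1+\theta)t}\tau^{-\theta}.$$
Their geometric mean, with weights $\theta$ and $1-\theta$, is at most $e^{Cp}2^{\ell+(1-\theta^2)t}\tau^{-3\theta}$. Since $3\theta=1/(2s)$, for every $\eta>0$,
$$H(\eta,\varrho_{\ell t})\le e^{Cp}\,2^{-\theta^2t}\,2^{(\ell+t)/2}\,\eta^{-1/(2s)}.\tag{A.5}$$
Moreover, the left side is zero if $\eta\ge L_{\ell t}$.

*Step 4: summation.* Fix $t$ and $\delta>0$, and define the real number $u$ by $e^{C_1p}2^{-su}=\delta$. Take
$$\eta_\ell=\begin{cases}\delta2^{-s(\ell+t-u)}=L_{\ell t},&\ell+t\ge u,\\ \delta2^{-s(u-\ell-t)/2},&\ell+t<u.\end{cases}$$
Then $\sum_\ell\eta_\ell\le C\delta$. By (A.5),
$$\sum_\ell H(\eta_\ell,\varrho_{\ell t})\le e^{Cp}2^{-\theta^2t}\delta^{-1/(2s)}\sum_{\ell<u-t}2^{(u+\ell+t)/4}\le e^{Cp}2^{-\theta^2t}\delta^{-1/s}.$$
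The first part of Lemma 2 gives $[\sum_\ell\varrho_{\ell t}]\le e^{Cp}2^{-\theta^2t}$. The second part allows us to sum over $t$. ∎

### A.4. Entropy of arbitrary populations

**Proposition 2.** *Let $r>0$ and $p\ge\max\{1,r^{1/s},(mr^2)^{1/(2s+1)}\}$. On the measures of mass at most 1 carried by $\{\|g\|_s\le r\}$, we have $[\rho]\le e^{Cp}$, where $C$ depends only on $s$ and $F$.*

*Proof.* Put $\omega=rp^{-s}$, so that $\omega\le1$ and $m\omega^2\le p$. By (F3), the ball can be partitioned into at most $e^{Cp}$ Borel cells of supremum diameter at most $\omega$. A measure is the sum of its restrictions to the cells, so by Lemma 2 it suffices to treat one cell.

Fix $g_0$ in the cell and write $u=g-g_0$. Then $\|u\|_\infty\le\omega$ and $\|u\|_s\le2r$. We use the Hermite expansion familiar from the theory of Gaussian mixtures; see, for example, Wu and Yang (2020). Let $h_q$ be the orthonormal Hermite polynomials and $Z_i=Y_i-g_0(X_i)$. Then
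$$\frac{dP_g}{dP_{g_0}}=\prod_{i=1}^m\{1+v_u(X_i,Z_i)\},\qquad v_u(x,z)=e^{u(x)z-u(x)^2/2}-1=\sum_{q\ge1}\frac{u(x)^qh_q(z)}{\sqrt{q!}}.$$

Expand the product over subsets of $\{1,\ldots,m\}$ and integrate against $\nu=\Pi-\Pi'$. Terms from different subsets are orthogonal in $L^2(P_{g_0})$, because $v_u$ has mean zero. Bounding the $L^1$ norm by the $L^2$ norm, and using $f\le F$ and $\binom mk\le m^k/k!$, we obtain
$$\rho(\Pi,\Pi')^2\le\sum_{k\ge0}\frac{(Fm)^k}{k!}\Big\|\int v_u^{\otimes k}d\nu\Big\|^2.\tag{A.6}$$
The norms here use Lebesgue measure in each $x$ and the standard normal law in each $z$.

Let $\phi_1,\phi_2,\ldots$ be the real trigonometric basis, in order of frequency. Number the pairs $(i,q)$ of positive integers by $j=(2i-1)2^{q-1}$. Let $w_j$ be $(Fm)^{1/2}$ times the coefficient of $\phi_i(x)h_q(z)$ in $v_u$. The right side of (A.6) equals $\iint e^{\langle w,w'\rangle}d\nu\,d\nu$. By (A.3), this is the quantity $\varrho^2$ of Lemma 3 for the images of $\Pi$ and $\Pi'$ under $g\mapsto w$.

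It remains to check that $w\in\mathcal W$. We have $b_j\le2^q(2+i/p)$ and $\|u^q\|\le\omega$. By (F2), $p^{-s}\|u^q\|_s\le C^q\omega$. Therefore
$$\sum_jb_j^{2s}w_j^2\le Cm\sum_{q\ge1}\frac{4^{qs}}{q!}\big(\|u^q\|^2+p^{-2s}\|u^q\|_s^2\big)\le Cm\omega^2\le Cp,$$
and Lemma 3 applies. ∎

### A.5. Capacity of a sampled curve

We first control the design. Define
$$\Delta_m=\sup\Big\{\Big|\frac1m\sum_{i=1}^mg(X_i)^2-\|g\|_f^2\Big|:\ \|g\|_f^2+d^{-2s}\|g\|_s^2\le1\Big\}.$$

**Lemma 4.** *For each $\eta>0$ there is $c>0$ such that $P(\Delta_m>\eta)\le e^{-cd}$ for all large $m$.*

*Proof.* The constraint defines the unit ball of a Hilbert norm, and on that ball $\|g\|_\infty^2\le Cd$ by (F1). The element $k_x$ representing evaluation at $x$ thus has squared norm at most $Cd$. Now $\Delta_m$ is the operator norm of the centred average of the $k_{X_i}\otimes k_{X_i}$. Bounding it by the Hilbert–Schmidt norm gives $E\Delta_m\le Cd/\sqrt m$, which tends to zero because $s>1/2$.

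For variables bounded by $b$, with variances at most $v$, Talagrand's inequality gives $P(\Delta_m>2E\Delta_m+t)\le\exp\{-cm\min(t^2/v,t/b)\}$; see Bousquet (2002). The variables $g(X)^2$ have $b,v\le Cd$, and $m/d\ge d$. ∎

The next lemma gives the lower bound on capacity.

**Lemma 5.** *Suppose $\lambda_j\ge(\kappa_0/j)^{2s}$ for all $j\ge j_0$. Let $R_0>0$, $0<\gamma_0<\gamma(R_0,\kappa_0)$ and $M=2\lceil e^{\gamma_0d}\rceil$. As $m\to\infty$ there are curves $g_1,\ldots,g_M$, with $\|g_l\|_s\le R_0$ and $\|g_l\|_f^2\le d^{-1/2}$, such that a uniformly distributed index $l$ can be recovered from one record with law $P_{g_l}$, with error probability tending to zero.*

*Proof.* Choose $\vartheta$ and $\gamma_1$ with $\gamma_0<\gamma_1<s\vartheta<\gamma(R_0,\kappa_0)$. Put $J=\lfloor\vartheta d\rfloor$, $v_j=(J/j)^{2s}-1$ and
$$G=\sum_{j=j_0}^J(v_j/m)^{1/2}\xi_je_j,$$
where the $\xi_j$ are independent ${\rm N}(0,1)$. Then $E\|G\|_f^2=O(1/d)$. By Chebyshev's inequality,
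$$\|G\|_s^2\le\frac1{m\kappa_0^{2s}}\sum_{j\le J}(J^{2s}-j^{2s})\xi_j^2\to\frac{2s}{2s+1}\frac{\vartheta^{2s+1}}{\kappa_0^{2s}}<R_0^2$$
in probability. So $G$ satisfies both norm constraints with probability tending to 1.

Let $Q=EP_G$ and $\imath(g,\mathcal D)=\log(dP_g/dQ)(\mathcal D)$, and generate $\mathcal D$ from $G$. Let $V={\rm diag}(v_j)$, and let $\widehat\Gamma$ be the empirical Gram matrix of $e_{j_0},\ldots,e_J$. Given the design, a singular value decomposition reduces the model to at most $J$ independent scalar Gaussian channels. A channel with signal-to-noise ratio $v$ contributes mean $\frac12\log(1+v)$ and variance $v/(1+v)$ to $\imath(G,\mathcal D)$. Hence the conditional variance is at most $J$, and the conditional mean is $\frac12\log\det(I+V^{1/2}\widehat\Gamma V^{1/2})$.

On the span of these basis functions $d^{-2s}\|g\|_s^2\le C\|g\|_f^2$, so $\widehat\Gamma\succeq(1-C\Delta_m)I$. By Lemma 4, the conditional mean is at least
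$$\tfrac12\sum_{j=j_0}^J\log(1+v_j)-o_p(J)=sJ-o_p(J).$$
Thus $P\{\imath(G,\mathcal D)\le\gamma_1d\}\to0$.

Draw $g_1,\ldots,g_M$ as independent copies of $G$, and decode to an index with $\imath(g_l,\mathcal D)>\gamma_1d$. By Markov's inequality, each wrong index passes this test with probability at most $e^{-\gamma_1d}$. The expected error probability is therefore $o(1)+Me^{-\gamma_1d}=o(1)$. Finally, replace by zero each curve that violates a norm constraint, leaving the decoder unchanged. This adds $o(1)$ to the expected error probability, so some realisation has all the stated properties. ∎

The matching upper bound holds uniformly over the ball.

**Lemma 6.** *Assume (3.4), and let $\gamma_1>\gamma$. There is $c>0$ such that, for all large $m$, some law $Q$ satisfies*
$$\sup_{\|g\|_s\le R}P_g\{\log(dP_g/dQ)>\gamma_1d\}\le e^{-cd}.$$

*Proof.* Put $\vartheta=\gamma/s$, $J=\vartheta d$ and $v=J^{2s}/(m\kappa^{2s})$. By (3.5),
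$$R^2/(2v)=sJ/(2s+1).\tag{A.7}$$

Given the design, let $t_1\ge\cdots\ge t_m$ be the squared singular values of the map $g\mapsto(g(X_i))_i$ from $H^s$ to $\mathbb R^m$. After a rotation that does not depend on $g$, the responses are $t_j^{1/2}a_j+Z_j$. Here $\sum a_j^2\le R^2$, and the $Z_j$ are independent ${\rm N}(0,1)$.

Under $Q$, let the design keep its law, and let the rotated responses be independent ${\rm N}(0,q_j)$ with $q_j=\max(1,vt_j)$. Define the nondecreasing function $\psi$ by $\psi(x)=\log x-1+1/x$ for $x\ge1$, and $\psi(x)=0$ otherwise. Then
$$\log\frac{dP_g}{dQ}=\frac12\sum_j\psi(vt_j)+\frac12\sum_j\frac{t_ja_j^2}{q_j}+\frac12\sum_j(1-q_j^{-1})(1-Z_j^2)+\sum_j\frac{t_j^{1/2}a_jZ_j}{q_j}.\tag{A.8}$$
The second term is at most $R^2/(2v)$, because $t_j/q_j\le1/v$.

On the event $\Delta_m\le\eta$, the min–max principle gives $t_j\le m\{(1+\eta)\lambda_j+\eta d^{-2s}\}$. That is,
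$$vt_j\le(1+\eta)(J/\kappa)^{2s}\lambda_j+\eta(\vartheta/\kappa)^{2s}.$$
For small $\eta$, only $O(d)$ indices have $vt_j>1$. By (3.4) and dominated convergence, on the same event,
$$\frac1J\sum_j\psi(vt_j)\le\int_0^\infty\psi\{(1+\eta)x^{-2s}+\eta(\vartheta/\kappa)^{2s}\}\,dx+o(1).$$
As $\eta\downarrow0$ the integral tends to $\int_0^1\psi(x^{-2s})dx=2s-2s/(2s+1)$. Together with (A.7), this shows that the first two terms of (A.8) sum to at most $sJ=\gamma d$ plus an arbitrarily small multiple of $d$. Fix $\eta$ so that they sum to at most $(\gamma+\gamma_1)d/2$ for large $m$.

For such a design, the third term is a sum of $O(d)$ independent centred chi-squared variables with bounded coefficients. The fourth is normal, with variance at most $R^2/v=O(d)$. By Bernstein's inequality, each exceeds $(\gamma_1-\gamma)d/4$ with probability at most $e^{-cd}$. Lemma 4 deals with the remaining designs. ∎

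### A.6. A general lower bound

The lower bounds in Theorems 1 and 2 share one construction. Each curve has a low-frequency part that reveals a latent vector $z$. The populations differ by a small high-frequency perturbation that depends linearly on $z$. A rule that knows this dependence can exploit it, whereas a classifier must learn it separately for each coordinate of $z$.

**Lemma 7.** *Fix $R_0\in(0,R)$. There are $\eta,c>0$ with the following property. Let $g^\circ$ be a random function and $z$ a random $M$-vector, where $\log M\le m^{1/(2s)}$. Suppose that:*

1. *$Ezz^T=I/M$, $E\|z\|^4\le3$ and $E\|g^\circ\|_f^2\le\eta$;*
2. *some function $\hat z$ of a record generated from $g^\circ$, with standard normal errors, satisfies $E\|\hat z-z\|^2\le\eta$;*
3. *either $\mathcal P=\mathcal G$, the pair $(g^\circ,z)$ is jointly Gaussian and $E\|g^\circ\|_s^2\le R_0^2$; or $\mathcal P=\mathcal B$ and, almost surely, $z$ is a coordinate vector and $\|g^\circ\|_s\le R_0$.*

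*Then $\mathcal R_{n,m}(\mathcal P)\ge c\min\{1,(Mm^{1/(2s)}/n)^{s/(2s+1)}\}$.*

*Proof.* Let $K_0\ge16$ and $\eta\le1$. They will be chosen at the end, and until then constants do not depend on them. Put
$$K=\big\lceil K_0\max\{m^{1/(2s)},(nm/M)^{1/(2s+1)}\}\big\rceil,\qquad a^2=\frac{(R-R_0)^2\lambda_{2K}}{2K},\qquad\delta^2=mKa^2.$$
Then $\delta\asymp\sqrt m\,K^{-s}$, and
$$\delta\asymp K_0^{-s}\min\{1,(Mm^{1/(2s)}/n)^{s/(2s+1)}\},\qquad nma^2/M\le CK_0^{-2s-1}.\tag{A.9}$$

Let $\mathbf e=(e_{K+1},\ldots,e_{2K})^T$. Then $E\,\mathbf e(X)\mathbf e(X)^T=I$, and $\|\mathbf e(x)\|^2\le CK$ by (F1). Let $\tau$ be a $K\times M$ matrix of independent standard normal variables. Given $\tau$, let $\Pi_k^\tau$ be the law of
$$g^\circ+(2k-1)u,\qquad u(x)=a\,\mathbf e(x)^T\tau z,$$
and take standard normal errors.

If every column of $\tau$ has squared length at most $2K$, both laws belong to $\mathcal P$. This follows from conditions 1 and 3, because $\|u\|_s^2\le(R-R_0)^2\|\tau z\|^2/(2K)$. The column condition fails with probability at most $Me^{-K/8}\le e^{-K/16}$. It therefore suffices to bound from below the excess error averaged over $\tau$, and then to subtract $e^{-K/16}$.

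*Step 1: error of an arbitrary classifier.* Reveal $(g^\circ,z)$ for all $2n+1$ records, and subtract $g^\circ$ from the responses. Regard $\tau$ as a vector. The training responses become $A\tau$ plus standard normal noise. The new responses become $\pm B\tau$ plus standard normal noise, the sign being the unknown label. The observed matrices $A$ and $B$ are independent of each other, of $\tau$ and of that label, and
$$E\,{\rm tr}(A^TA)=2nmKa^2,\qquad EB^TB=(ma^2/M)I.$$

Given the training data, $\tau$ is ${\rm N}(\bar\tau,\Sigma)$, say, with
$$E\|\bar\tau\|^2=E\,{\rm tr}\{A^TA(I+A^TA)^{-1}\}\le2nmKa^2.$$
The classifier must decide between ${\rm N}(B\bar\tau,I+B\Sigma B^T)$ and ${\rm N}(-B\bar\tau,I+B\Sigma B^T)$. By (F5) and (A.9), its average error is at least
$$\tfrac12-\tfrac12E\|B\bar\tau\|\ge\tfrac12-\tfrac12(2nma^2/M)^{1/2}\delta\ge\tfrac12-CK_0^{-s-1/2}\delta.\tag{A.10}$$

*Step 2: error of the Bayes rule.* Work under a reference law in which $\tau$, $(g^\circ,z)$, the design and a standard normal vector $Z$ are independent, and $Y_i=g^\circ(X_i)+Z_i$. Put $U=(u(X_i))_i$. Given $\tau$, the likelihood ratios of $(g^\circ,z,\mathcal D)$ under the two populations, relative to this law, are $\exp(\pm\langle U,Z\rangle-\|U\|^2/2)$. Hence the record laws satisfy
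$$E\|P_1^\tau-P_0^\tau\|_{\rm tv}=2E\big|E\{\sinh\langle U,Z\rangle\,e^{-\|U\|^2/2}\mid\mathcal D,\tau\}\big|.$$

If $S$ is ${\rm N}(0,v^2)$, then $E|e^{-v^2/2}\sinh S-S|\le2v^3$. For $v\le1$ this holds because the second moment is $\sinh(v^2)-v^2\le v^6$; for $v>1$ the left side is at most $1+v$. Also, $E\|U\|^4\le m^2Eu(X_1)^4\le C\delta^4$. So we may replace the integrand by $\langle U,Z\rangle$, at a cost of $C\delta^3$.

Write $\langle U,Z\rangle=a\langle\tau,W\rangle$, where $W=\zeta z^T$ and $\zeta=\sum_i\mathbf e(X_i)Z_i$. Since $\tau$ is standard normal and independent of $(\mathcal D,W)$,
$$E\|P_1^\tau-P_0^\tau\|_{\rm tv}\ge2(2/\pi)^{1/2}a\,E\|E(W\mid\mathcal D)\|-C\delta^3.\tag{A.11}$$
For any function $\widehat W$ of $\mathcal D$, the triangle and Jensen inequalities give
$$E\|E(W\mid\mathcal D)\|\ge E\|W\|-2E\|W-\widehat W\|.\tag{A.12}$$
We have $E\|W\|^2=mK$ and $E\|W\|^4\le C(mK)^2$. By Hölder's inequality, $E\|W\|\ge c(mK)^{1/2}$.

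Take $\widehat W=\hat\zeta\hat z^T$ with $\hat\zeta=\sum_i\mathbf e(X_i)Y_i$. Then $\hat\zeta-\zeta=\sum_i\mathbf e(X_i)g^\circ(X_i)$. Separating variance from squared mean, conditionally on $g^\circ$, we find
$$E\|\hat\zeta-\zeta\|^2\le CmK\,E\|g^\circ\|_f^2+m^2\lambda_KE\|g^\circ\|_s^2\le CmK(\eta+K_0^{-2s}).$$
Since $\|W-\widehat W\|\le\|\zeta\|\|z-\hat z\|+\|\zeta-\hat\zeta\|\|\hat z\|$, the Cauchy–Schwarz inequality gives
$$E\|W-\widehat W\|\le C\{mK(\eta+K_0^{-2s})\}^{1/2}.$$
For small $\eta$ and large $K_0$, (A.11) and (A.12) therefore show that the average Bayes error is at most $\frac12-c\delta+C\delta^3$.

*Step 3: conclusion.* Combining this with (A.10),
$$\mathcal R_{n,m}(\mathcal P)\ge c\delta-C\delta^3-CK_0^{-s-1/2}\delta-e^{-K/16}.$$
Since $cK^{-s}\le\delta\le CK_0^{-s}$ and $K\ge K_0$, the right side is at least $c\delta/2$ when $K_0$ is a large enough constant. Now use (A.9). ∎

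The choice $M=1$, $z=1$, $g^\circ=0$ satisfies the conditions of Lemma 7 for both classes and every $m$. It gives the lower bound $cn^{-s/(2s+1)}$. In proving the lower bounds of Theorems 1 and 2 we may therefore assume that $m$ is large.

### A.7. Proof of Theorem 1

The upper bound follows from Lemma 1 and Proposition 1.

For the lower bound, take $R_0=R/2$ and let $\eta$ be as in Lemma 7. Put $L=2/\eta$ and $M=\lfloor c_0d\rfloor$. With $\xi$ a standard normal $M$-vector, let
$$z=\xi/\sqrt M,\qquad g^\circ=(L/m)^{1/2}\sum_{j\le M}\xi_je_j.$$
Then $E\|g^\circ\|_s^2\le CLc_0^{2s+1}\le R_0^2$ for a small constant $c_0$. Also $E\|z\|^4=1+2/M\le3$ and $E\|g^\circ\|_f^2=LM/m\to0$.

Given $\xi$, the statistic $\hat\xi_j=(Lm)^{-1/2}\sum_iY_ie_j(X_i)$ is unbiased for $\xi_j$. With $\hat z=\hat\xi/\sqrt M$, (F1) gives
$$E\|\hat z-z\|^2\le\frac1{LM}E\Big[\{1+g^\circ(X)^2\}\sum_{j\le M}e_j(X)^2\Big]\le\frac1L+\frac{CM}m\le\eta$$
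for large $m$. Lemma 7, with $M\asymp m^{1/(2s+1)}$, gives the result. ∎

### A.8. Proof of Theorem 2

(a) Proposition 2, with $r=R$ and $p=Cd$, gives $[\rho]\le e^{Cd}$ on $\mathcal B$. Since $m^{1/(2s)}\le e^{Cd}$, Lemma 1 gives the upper bound.

For the lower bound take $R_0=R/2$. Because $\lambda_j\asymp j^{-2s}$, Lemma 5 applies with some $\kappa_0,\gamma_0>0$. Let $l$ be uniform on $\{1,\ldots,M\}$, let $g^\circ=g_l$, and let $z$ be the $l$th coordinate vector. Let $\hat z$ be the coordinate vector of the decoded index. Then $E\|\hat z-z\|^2$ is twice the decoding error probability, and $\log M=O(d)=o(m^{1/(2s)})$. All conditions of Lemma 7 hold for large $m$, and the bound follows.

(b) The lower bound holds because $\mathcal B\subset\mathcal T_a$. For the upper bound, split $\Pi$ into its restrictions to the shells $r-1\le\|g\|_s<r$, for $r=1,2,\ldots$. The $r$th restriction has mass at most $\beta_r=3\exp[-\{(r-1)/R\}^a]$.

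Divide that restriction by $\beta_r$ and apply Proposition 2 with $p=dr^{1/s}$. The pseudometric arising from this shell then has $[\,\cdot\,]\le\beta_r^{1/s}\exp(Cdr^{1/s})$. Since $a>1/s$, the series in Lemma 2 converges. Thus $[\rho]<\infty$ on $\mathcal T_a$ for each fixed $m$, and Lemma 1 applies. ∎

### A.9. Proof of Theorem 3

(a) Let $C_*$ be the constant in the upper bound of (3.3). If $d$ is bounded, or if $\log n\ge2C_*d$, the claim follows from Theorem 2. It therefore suffices to show that $\mathcal R_{n,m}(\mathcal B)\le Ce^{-cd}$ when $m$ is large and $\log n\ge\gamma'd$.

Choose $\gamma_1\in(\gamma,\gamma')$ and take $Q$ from Lemma 6. Put $\delta=e^{-c_1d}$, where $c_1>0$ is smaller than the constant of that lemma and satisfies $c_1(4+1/s)<\gamma'-\gamma_1$. Let $L_g$ equal $dP_g/dQ$ where this is at most $e^{\gamma_1d}$, and zero elsewhere. For $\|g\|_s\le R$,
$$\|P_g-L_gQ\|_{\rm tv}\le\delta,\qquad\int L_g^2\,dQ\le e^{\gamma_1d}.$$

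We now use the soft covering argument. Given $\Pi\in\mathcal B$, draw $g_1,\ldots,g_N$ independently from $\Pi$, where $N=\lceil e^{\gamma_1d}\delta^{-2}\rceil$. A variance calculation for the truncated densities gives
$$E\Big\|P_\Pi-\frac1N\sum_{l=1}^NP_{g_l}\Big\|_{\rm tv}\le2\delta+(e^{\gamma_1d}/N)^{1/2}\le3\delta.$$
Fix curves for which this distance is at most $3\delta$. Move each of them to a fixed supremum-norm net of the ball, of mesh $\delta/\sqrt m$. By (F5) this costs at most a further $\delta$. Counting the resulting mixtures with (F3),
$$H(8\delta,\rho)\le CN(\sqrt m/\delta)^{1/s}\le Ce^{\gamma_1d}m^{1/(2s)}\delta^{-2-1/s}.$$
Lemma 1 and the choice of $c_1$ now give
$$\mathcal R_{n,m}(\mathcal B)\le C\delta+C\{e^{-(\gamma'-\gamma_1)d}m^{1/(2s)}\delta^{-2-1/s}\}^{1/2}\le Ce^{-c_1d}.$$

(b) Choose a positive $\gamma_0\in(\gamma',\gamma)$, and then $\kappa_0<\kappa$ with $\gamma(R,\kappa_0)>\gamma_0$. Take the curves of Lemma 5 with $R_0=R$, and arrange their indices in $M/2$ pairs. For each pair, toss a fair coin to assign one index to each population. Population $k$ draws its curve by choosing uniformly among its $M/2$ indices. Whatever the outcomes of the tosses, ${\rm err}^*_m$ is at most the decoding error probability, which tends to zero.

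Now reveal the indices of all $2n+1$ curves to the classifier. With probability at least $1-4n/M$, the pair containing the new index does not occur in the training sample. On that event the coin for this pair is independent of the training data, so the label is independent of everything observed. The error of any classifier, averaged over the tosses, is therefore at least $\frac12(1-4n/M)$, which tends to $\frac12$.

Hence $\liminf\mathcal R_{n,m}(\mathcal B)\ge\frac12$, even when the curves are given exactly. A constant rule shows that $\mathcal R_{n,m}(\mathcal B)\le\frac12$. ∎
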